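# The Constant Degree Hypothesis for all moduli and arbitrary symmetry groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawałek and Weiß proved the Constant Degree Hypothesis (CDH) for circuits that have a prime middle modulus and are symmetric under all of $S_n$. We prove it for every modulus, with the optimal dependence on the degree. We then give a lower bound for every permutation group. It is exponential for all groups of order at least $n^{\varepsilon n}$, for tree automorphism groups, and for some abelian groups. For prime moduli and a weak notion of symmetry, we show that an exponential bound for any group our criterion misses would imply the unrestricted CDH. The method also gives a nearly tight size–depth tradeoff for symmetric modular circuits, which solves an open problem of Pago. The unrestricted CDH is not settled here.

## 1. Introduction

Logarithms are to base 2. A $\mathrm{MOD}_m$ gate tests whether the sum of its inputs modulo $m$ lies in a prescribed set. Multiple wires are allowed.

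Let $q$ be prime, $m\ge2$ and $d\ge1$. A *$(q,m,d)$-circuit* is a $\mathrm{MOD}_q\circ\mathrm{MOD}_m\circ\mathrm{AND}_d$ circuit, with the $\mathrm{MOD}_q$ gate as output. Its output is a function of
$$F(x)=\sum_{i=1}^s w_i\,[P_i(x)\in R_i]\in\mathbb F_q,$$
where the $P_i$ are multilinear polynomials over $\mathbb Z_m$ of degree at most $d$. We call $s$ its *size*. The CDH [BST] states that, for fixed $q,m,d$, computing $\mathrm{AND}_n$ requires size $2^{\Omega(n)}$.

For $\Gamma\le S_n$, a circuit is *$\Gamma$-symmetric* if every element of $\Gamma$ extends to an automorphism of the circuit fixing the output gate. A $(q,m,d)$-circuit is *$\Gamma$-closed* if $\Gamma$ permutes the set of pairs $(P_i,R_i)$. This is a weaker requirement, since the weights $w_i$ are unrestricted and may be zero.

Throughout, $r$ is the number of prime divisors of $m$, and
$$M=\prod_{p^e\|m}p^{\,e+\lfloor\log_p d\rfloor},\qquad\text{so that } d^r<M\le md^r .$$
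A *tree* $\mathcal T$ of type $(k_1,\dots,k_h)$ has height $h$, and each node $i$ levels above the leaves has $k_i\ge1$ children. The group $\operatorname{Aut}\mathcal T$ acts on the $|\mathcal T|=\prod k_i$ leaves.

### Previous results

- Without symmetry, CDH is known for $d=1$ [BST] and under sparsity restrictions on the $P_i$ [GT].
- Kawałek and Weiß [KW] treat $S_n$-symmetric circuits with $m=p$ prime. For $n\ge13$, such a circuit with $s<2^{n/9}$ gates computes a function of period $Mq^a$ whenever $q^a>\log s+1$. They deduce the lower bound $2^{n/(2dpq)}$ for $\mathrm{AND}_n$ when $d\le\sqrt n$.
- Pago [Pa] proves the optimal bound $2^{\Theta(n^{1/r}\log n)}$ for $S_n$-symmetric $\mathrm{MOD}_m$ circuits of any depth, where $r\ge2$. For trees of constant height $h$ with all $k_i>8$, he proves the bound $2^{\Theta(k^{1/r}\log k)}$, where $k=\max k_i$. It is attained in depth $2h$. He asks whether it can be attained in depth $h+1$, and which smaller groups can be handled.
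- Krishan and Sarma [KS] obtain quantitatively weaker bounds for the same groups by a different method.

The bounds in [Pa, KS] are subexponential, so they do not give CDH for composite $m$, even under full symmetry.

### New results

**Theorem 1 (all moduli, optimal bound).** Let $n>8$.

(a) If $1\le k\le n/4$, every $S_n$-symmetric $(q,m,d)$-circuit of size less than $\binom nk$ computes a function of $|x|$ with period $Mq^a$, for every $q^a\ge k$.

(b) Every $S_n$-symmetric $(q,m,d)$-circuit for $\mathrm{AND}_n$ has size at least $\binom n{\lfloor n/(qM)\rfloor}$.

(c) Fix $q$ and $m$ with $q\nmid m$. For $d^r\le n/(qm)$, the minimum size of such a circuit is $(2d)^{\Theta(n/d^r)}$.

Part (a) contains the main theorem of [KW]. Even for prime $m$, part (b) improves their exponent by a factor $\Theta(\log 2d)$.

To treat arbitrary groups, write $\Gamma_{(S)}$ for the pointwise stabilizer of $S$.

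**Definition.** A nonempty set $A$ is *$(m,d)$-null* for a permutation group $\Delta$ if, in each $\Delta$-orbit of nonempty sets of size at most $d$, the number of sets contained in $A$ is divisible by $m$. A *null system* for $\Gamma$ is a family of disjoint sets $A_1,\dots,A_t$ such that each $A_i$ is null for the pointwise stabilizer of $\bigcup_{j\ne i}A_j$. Let $\tau_{m,d}(\Gamma)$ be the largest possible $t$.

**Theorem 2 (all groups).** For every $\Gamma\le S_n$, every $(q,m,d)$-circuit for $\mathrm{AND}_n$ contains a polynomial $P_i$ whose $\Gamma$-orbit has size at least
$$2^{\tau_{m,d}(\Gamma)/((2d-1)(q-1))}.$$
In particular, this is a lower bound on the size of $\Gamma$-closed circuits.

**Corollary 3.** Fix $q,m,d$ and $\varepsilon>0$. Then $\Gamma$-closed circuits for $\mathrm{AND}_n$ have size $2^{\Omega(n)}$ in each of the following cases:

(a) $|\Gamma|\ge n^{\varepsilon n}$;

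(b) $\Gamma=\operatorname{Aut}\mathcal T$ for a tree of any type, for example the binary tree;

(c) $\Gamma$ is the abelian group generated by $\lfloor n/M\rfloor$ disjoint $M$-cycles.

The next theorem shows that $\tau$ is exactly the right parameter.

**Theorem 4 (dichotomy).** Let $p\ne q$ be primes, and let $\Gamma_n\le S_n$ be any sequence of groups. Consider $\mathrm{MOD}_q\circ\mathrm{MOD}_p\circ\mathrm{AND}_{O(1)}$ circuits.

(a) If $\tau_{p,d}(\Gamma_n)=\Omega(n)$ for every fixed $d$, then CDH holds for the $\Gamma_n$-closed circuits.

(b) Otherwise, CDH for the $\Gamma_n$-closed circuits is equivalent to CDH for all these circuits.

If $q\nmid|\Gamma_n|$ for all $n$, then "closed" may be replaced by "symmetric".

For example, $S_k$ acting on $k=o(n)$ of the inputs has $\tau\le k$. So replacing $\varepsilon$ in Corollary 3(a) by any function tending to zero would prove the unrestricted CDH for prime moduli.

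Finally, we consider circuits made only of $\mathrm{MOD}_m$ gates.

**Theorem 5 (larger depth).** Suppose an $\operatorname{Aut}\mathcal T$-symmetric $\mathrm{MOD}_m$ circuit of depth $D\ge2$ with $s$ gates computes $\mathrm{AND}_n$.

(a) For every tree, $\log s\ge \frac1{16}n^{1/(D\log(4m))}-1$.

(b) If $r\ge2$, and $m$, $D$ and the height of $\mathcal T$ are fixed, then
$$\log s=\Omega\big(n^{1/((r-1)(D-1)+1)}\big).$$
For suitable trees of height $D-1$, this is tight up to a factor $O(\log n)$.

Part (a) covers trees of bounded branching, which the theorem of [Pa] does not.

Part (b) answers Pago's first open question. For $k_1=\dots=k_h=n^{1/h}$ with $h\ge2$, the optimal size $2^{\Theta(n^{1/(rh)}\log n)}$ cannot be attained in depth $h+1$, because $(r-1)h+1<rh$. When $r=2$, for example for $m=6$, depth $2h$ is necessary.

**Credit and external facts.** Deriving periodicity from small supports follows [KW, Pa]; see also [DW]. The constructions in Section 7 follow [BBR, IKK] and serve only to show tightness. We use three facts from group theory. The last two are needed only for Theorem 4.

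- **(F1)** [DM, Theorem 5.2B]. Let $n>8$ and $1\le k\le n/4$. A subgroup of $S_n$ of index less than $\binom nk$ preserves a set $S$ with $|S|<k$ and contains $\operatorname{Alt}([n]\setminus S)$.
- **(F2)** [Ma]. A primitive group of degree $k$ not containing $\operatorname{Alt}_k$ has order less than $50k^{\sqrt k}$.
- **(F3)** [Ba, Unaffected Stabilizers Lemma]. Let $G$ be a permutation group with largest orbit size $\nu$. Let $\phi:G\to S_k$ be a homomorphism with $\phi(G)\ge\operatorname{Alt}_k$ and $k>\max(8,2+\log\nu)$. If $U=\{v:\phi(G_v)\ge\operatorname{Alt}_k\}$, then $\phi(G_{(U)})\ge\operatorname{Alt}_k$.

## 2. Null sets

The substitution $x_i\mapsto1-x_i$ preserves degrees and symmetries. We may therefore replace AND by $\mathrm{NOR}(x)=[x=0]$.

We identify a function $\{0,1\}^\Omega\to\mathbb Z_m$ with its unique multilinear polynomial $\sum_X P_Xx_X$. A *$j$-junta* is a function of at most $j$ variables. It has degree at most $j$ over every coefficient ring.

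Say that $\Gamma$ *induces* a permutation group $\Delta$ on a subset of its domain if every element of $\Delta$ is the restriction of an element of $\Gamma$. For example, $\Gamma$ induces each of its subgroups. In a wreath product $L\wr K$, the group $L$ acts inside the blocks and $K$ permutes them.

**(N1)** A nonempty set $A$ is null for $\Delta$ if and only if $P(1_A)=P(0)$ for every $\Delta$-invariant $P$ of degree at most $d$. Indeed, invariant polynomials are the linear combinations of orbit sums of monomials.

**(N2)** If $\Gamma$ induces $\Delta$, then null sets and null systems for $\Delta$ are also null sets and null systems for $\Gamma$. Moreover, $[\Gamma,\Gamma]$ induces $[\Delta,\Delta]$. For groups on disjoint sets, $\tau(G\times H)\ge\tau(G)+\tau(H)$. These statements follow directly from the definitions.

**(N3)** If $\Gamma$ induces a transitive group on $A$ and $M$ divides $|A|$, then $A$ is null.

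To see this, take an orbit $\mathcal O$ of $j$-sets under the transitive group, where $1\le j\le d$. It covers all points of $A$ equally often, so $|A|$ divides $j|\mathcal O|$. The exponent of $p$ in $j$ is at most $\lfloor\log_pd\rfloor$, so $m$ divides $|\mathcal O|$. In particular, $m\mid\binom Mj$ for $1\le j\le d$.

**Lemma 6.** Put $\kappa=\log(4m)$, and let $\mathcal T$ be a tree of height at most $h$ with group $G$.

(a) If $1\le N\le|\mathcal T|$, then $G$ induces $\operatorname{Aut}\mathcal T_1\wr\operatorname{Aut}\mathcal T_2$ for some trees of height at most $h$ with $|\mathcal T_1|\ge N$ and $|\mathcal T_2|\ge|\mathcal T|/(4N)$.

(b) If $|\mathcal T|\ge(2d)^\kappa$, then $G$ has an $(m,d)$-null set. If $|\mathcal T|\ge8(2d)^\kappa$, so does $[G,G]$.

(c) If $m=p^e$ and $|\mathcal T|\ge(4p)^hmd$, then $[G,G]$ has an $(m,d)$-null set.

*Proof.* (a) Take the least $j\ge1$ with $k_1\cdots k_j\ge N$. Put $y=k_1\cdots k_{j-1}$ and $k'=\lceil N/y\rceil$, so that $N\le yk'<2N$. Group the children of each level-$j$ node into sets of size $k'$, discarding the remainder. This gives trees of types $(k_1,\dots,k_{j-1},k')$ and $(\lfloor k_j/k'\rfloor,k_{j+1},\dots)$. The size bound follows from $\lfloor k_j/k'\rfloor\ge k_j/(2k')$.

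(b) Suppose $A$ is $(m,c)$-null for $L$, and $K$ is transitive on at least $m$ points. We claim that the union $A^*$ of the copies of $A$ in $m$ blocks is $(m,2c+1)$-null for $L\wr K$.

Consider an orbit of nonempty sets of size at most $2c+1$. If its members lie in single blocks, each copy of $A$ contains equally many of them, so the total is divisible by $m$. Otherwise, split the orbit into orbits of the base group. Each is a product of $L$-orbits of nonempty sets in at least two blocks, and in one of these blocks the sets have size at most $c$. The number of its members inside $A^*$ is therefore a product with a factor divisible by $m$. This proves the claim.

For $c=0$, every singleton is null. By (a) and induction, every tree with at least $(4m)^j$ leaves has an $(m,2^j-1)$-null set. Choosing $j$ with $d<2^j\le2d$ gives the first statement.

For the second, apply (a) with $N=(2d)^\kappa$, so that $|\mathcal T_2|\ge2$. Let $\ell\in\operatorname{Aut}\mathcal T_1$ act on the first block only, and let $g$ move that block. Then $\ell g^{-1}\ell^{-1}g$ acts as $\ell$ on the first block. So $[G,G]$ induces $\operatorname{Aut}\mathcal T_1$.

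(c) Form a subtree from the root down. At a level with $k_i\ge5$, keep the first $p^{a_i}$ children, where $p^{a_i}\le k_i$ is maximal. At other levels keep one child. The number of leaves of this subtree is a power of $p$ and is at least $|\mathcal T|/(4p)^h\ge md\ge M$. It is therefore divisible by $M$.

At each node with $k_i\ge5$ children, $[G,G]$ contains the perfect group $\operatorname{Alt}_{k_i}$ that permutes the child subtrees rigidly. In this group, the stabilizer of the set of kept children is transitive on that set. These stabilizers generate a group transitive on the leaves of the subtree, and (N3) applies. ∎

## 3. Proof of Theorem 1(a) and (b)

(a) Each $P_i$ has an orbit of size less than $\binom nk$. By (F1), it is invariant under the alternating group outside some set $X_i$ with $|X_i|<k$. That group is transitive on the subsets of each size of its domain. Hence $P_i$ is invariant under the full symmetric group outside $X_i$.

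The sum $F$ is symmetric. Write $F(w)$ for its value at Hamming weight $w$. Let $t=q^a\ge k$ and $0\le w\le n-Mt$. Choose disjoint sets $W,A_1,\dots,A_t$ with $|W|=w$ and $|A_j|=M$, and substitute $x=1_W+\sum_ju_j1_{A_j}$.

By (N1) and (N3), $P_i$ does not depend on $u_j$ unless $A_j$ meets $X_i$. So each gate ignores some $u_j$, and the alternating sum of $F$ over $u\in\{0,1\}^t$ vanishes. In $\mathbb F_q$ this reads
$$0=\sum_{j=0}^t(-1)^j\binom tjF(w+Mj)=F(w)-F(w+Mt).$$

(b) Let $k=\lfloor n/(qM)\rfloor\le n/4$. We may assume $k\ge1$. The least power $q^a\ge k$ satisfies $Mq^a\le n$. Since $\mathrm{AND}_n$ has no period at most $n$, part (a) gives $s\ge\binom nk$. ∎

As $\binom nk\ge(qM)^k$, this also proves the lower bound in (c). The upper bound is in Section 7.

## 4. Proofs of Theorem 2 and Corollary 3

The following lemma replaces the support theorem (F1). It holds for every group.

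**Lemma 7.** Let $A_1,\dots,A_t$ be a null system for $\Gamma$. If $P$ has degree at most $d$ and a $\Gamma$-orbit of size $s$, then $P(\sum_ju_j1_{A_j})$ depends on at most $(2d-1)\log s$ of the variables $u_j$.

*Proof.* Let $J$ be the set of indices on which it depends. For $i\in J$, write $A_{-i}=\bigcup_{j\ne i}A_j$. There is a set $U_i\subseteq A_{-i}$ with
$$\sum_{\emptyset\ne T\subseteq A_i}P_{T\cup U_i}\ne0,$$
and necessarily $|U_i|\le d-1$. If $P_{T\cup U_i}$ depended only on the $\Gamma_{(A_{-i})}$-orbit of $T$, this sum would vanish, because $A_i$ is null. So there are $T_i,T_i'\subseteq A_i$ and $\gamma_i\in\Gamma_{(A_{-i})}$ with
$$\gamma_iT_i=T_i'\qquad\text{and}\qquad P_{T_i\cup U_i}\ne P_{T_i'\cup U_i}.$$

For $i,j\in J$, draw an arc $i\to j$ if $U_i$ meets $A_j$. All out-degrees are at most $d-1$. Every subgraph of the underlying graph thus has average degree at most $2d-2$, so the graph is $(2d-1)$-colourable. Take an independent set $I$ with $|I|\ge|J|/(2d-1)$.

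For $E\subseteq I$, put $\gamma_E=\prod_{i\in E}\gamma_i$, in any fixed order. For $i,j\in I$, the permutation $\gamma_j$ fixes $U_i$ pointwise. If $j\ne i$, it also fixes $A_i$ pointwise. Hence, for $i\in I$,
$$\gamma_E(T_i\cup U_i)=\begin{cases}T_i'\cup U_i&\text{if } i\in E,\\ T_i\cup U_i&\text{if } i\notin E.\end{cases}$$
The polynomials $\sum_XP_{\gamma_EX}\,x_X$ are therefore $2^{|I|}$ distinct members of the orbit of $P$. So $|I|\le\log s$. ∎

*Proof of Theorem 2.* Take a null system of size $t=\tau_{m,d}(\Gamma)$ and substitute $x=\sum_ju_j1_{A_j}$. The circuit now computes $\mathrm{NOR}_t$, which has degree $t$ over $\mathbb F_q$.

Let $s$ be the largest orbit size of any $P_i$. By Lemma 7, $F$ now has degree at most $(2d-1)\log s$. The output is a polynomial in $F$ of degree at most $q-1$. Hence $t\le(q-1)(2d-1)\log s$. ∎

*Proof of Corollary 3.* It suffices to show that $\tau=\Omega(n)$. Case (c) follows from (N3). In case (b), Lemma 6(a) and (b) give $\tau\ge n/(4(2d)^\kappa)$ for large $n$.

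For (a), assume $\varepsilon\le1$ and put $b=32M/\varepsilon^2$. Choose $R\subseteq[n]$ by including each point independently with probability $\varepsilon/4$. Call $v$ *loose* if its orbit $O_v$ under $\Gamma_{(R\setminus\{v\})}$ has more than $b$ points.

Let $S$ consist of $R$ and all loose points. All orbits of $\Gamma_{(S)}$ have size at most $b$, so $|\Gamma|\le n^{|S|}b^n$. For large $n$ this forces $|S|\ge\varepsilon n/2$. The expected number of loose points is thus at least $\varepsilon n/4$. Whether $v$ is loose is independent of whether $v\in R$. So some choice of $R$ contains at least $\varepsilon^2n/16$ loose points. Fix it.

While at least $\varepsilon^2n/32$ of these points are unused, their orbits have total size greater than $Mn$. Some point $z$ then lies in $O_v$ for $M$ unused points $v$. Take these $M$ points as the next set $A$. This produces at least $\varepsilon^2n/(32M)$ disjoint subsets of $R$.

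It remains to show that each such $A$ is null for $\Gamma_{(R\setminus A)}$. For $v\in A$, choose $\gamma_v\in\Gamma_{(R\setminus\{v\})}$ with $\gamma_vv=z$. For distinct $v,v'\in A$, the element $\gamma_{v'}^{-1}\gamma_v$ sends $v$ to $v'$ and fixes $R\setminus\{v,v'\}$ pointwise. It replaces $v$ by $v'$ in any subset of $A$ that contains $v$ but not $v'$. Hence all $j$-subsets of $A$ lie in one orbit. Since $m\mid\binom Mj$ for $1\le j\le d$, the set $A$ is null. ∎

## 5. Proof of Theorem 4

Part (a) follows from Theorem 2. In (b), the unrestricted CDH clearly implies the closed version. For the converse, fix $d$ with $\liminf\tau_{p,d}(\Gamma_n)/n=0$, and suppose that CDH fails for $(q,p,d_0)$-circuits. We construct small closed circuits of degree $d'=(p-1)dd_0$. In this section $m=p$ and $\tau=\tau_{p,d}$.

### 5.1 Linear representations

Let $\omega$ be a primitive $p$-th root of unity over $\mathbb F_q$. For a permutation group $G$, let $\rho(G)$ be the least size of a $G$-invariant set $\mathcal P$ of $\mathbb F_p$-polynomials of degree at most $d'$ such that
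$$\mathrm{NOR}=\sum_{P\in\mathcal P}c_P\,\omega^{P}\qquad\text{for some }c_P\in\mathbb F_q(\omega).$$
Apply an $\mathbb F_q$-linear map $\pi:\mathbb F_q(\omega)\to\mathbb F_q$ with $\pi(1)=1$. This gives $\mathrm{NOR}=\sum_{P,a}\pi(c_P\omega^a)[P=a]$, which is a $G$-closed circuit of size $p\,\rho(G)$. If $q\nmid|G|$, averaging the weights over $G$ makes the circuit symmetric.

Closing sets under a group and multiplying representations give the following rules, where $H\le G$:
$$\rho(H)\le\rho(G)\le|G:H|\,\rho(H),\qquad \rho(G_0\times G_1)\le\rho(G_0)\rho(G_1),\qquad\rho(L\wr S_k)\le\rho(L)^k. \tag{1}$$
The trivial group on $j$ points has $\rho\le2^j$.

Fix $0<\eta\le1$. Each $\mathrm{MOD}_p$ gate is a linear combination of the $p$ phases $\omega^{aP_i}$. So a $(q,p,d_0)$-circuit of size $s$ expands into at most $(ps)^{q-1}$ phases of degree at most $d_0$. As CDH fails, some $\mathrm{NOR}_{n_0}$ is a combination of at most $2^{\eta n_0}$ such phases. By taking products, every $\mathrm{NOR}_n$ is a combination of at most $2^{\eta n+n_0}$ of them.

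**Lemma 8.** If $G\le S_n$ has all orbits of size at most $b$, where $b\ge2$, then
$$\log\rho(G)\le2\eta n+n_0+\frac{b\log^2b}{\eta}\,\tau(G).$$

*Proof.* First suppose that $H\le S_n$ has no null set. By (N1), a uniformly random $H$-invariant polynomial of degree at most $d$ with zero constant term vanishes at a given $x\ne0$ with probability $1/p$. Since $(2^n-1)p^{-n}<1$, there are such polynomials $Q_1,\dots,Q_n$ whose only common Boolean zero is $0$. Substituting the Boolean functions $Q_i^{p-1}$ into the representation of $\mathrm{NOR}_n$ gives $\log\rho(H)\le\eta n+n_0$.

Now select each $G$-orbit independently with probability $\theta=\eta/\log b$, and let $R$ be the union of the selected orbits. Call an orbit $B$ *live* if it contains a null set for $G_{(R\setminus B)}$. This event is independent of whether $B$ is selected. The selected live orbits yield a null system, so the expected number of live orbits is at most $\tau(G)/\theta$. For some outcome, the union $S$ of $R$ and the live orbits therefore satisfies $|S|\le\theta n+b\tau(G)/\theta$.

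The group $H=G_{(S)}$ has no null set. Indeed, if $A$ were null, so would be any nonempty intersection $A\cap B$ with a $G$-orbit. Then $B$ would be live, and hence fixed pointwise by $H$. But a null set contains no fixed point.

Finally, $|G:H|\le b^{|S|}$, and (1) gives the bound. ∎

### 5.2 Reduction to bounded orbits

Choose $b$ sufficiently large in terms of $\eta$, $n_0$ and $M$. Define
$$w(y)=\sum_{j\in\mathbb Z:\ \sqrt b/2<2^j\le y}2^{-j/20},\qquad \Phi(G)=\sum_vw(|Gv|).$$
For large $b$ we have $0\le w\le\eta$. The function $w$ is nondecreasing, and
$$w(y)-w(y')\ge y^{-1/20}\qquad\text{if }y\ge\sqrt b\text{ and }y'\le y/2. \tag{2}$$
Put $C=4Mn_0+b\log^2b/\eta$.

**Claim.** Every permutation group $G$ on a set $\Omega$ of $n$ points satisfies
$$\log\rho(G)\le\Phi(G)+2\eta n+\max\{n_0,\,C\tau(G)\}.$$

The claim gives $\liminf\log\rho(\Gamma_n)/n\le3\eta$. Since $\eta$ is arbitrary and $d'$ does not depend on it, Theorem 4 follows.

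*Proof of the claim.* We use induction on $n+|G|$. Let $O$ be a largest orbit, and put $\nu=|O|$. If $\nu\le b$, apply Lemma 8.

So assume $\nu>b$. Let $\phi:G\to S_k$, with $k\ge2$, be the primitive action on a system of maximal blocks of $O$. By (1) and induction, we are done whenever
$$\log|\phi(G)|\le\Phi(G)-\Phi(\ker\phi). \tag{3}$$

**Step 1: $\phi(G)$ contains the alternating group.** Applying (2) to the points of $O$ shows that the right side of (3) is at least $\nu^{19/20}$. So we may assume $\log|\phi(G)|>\nu^{19/20}$. As $b$ is large, this implies $k\ge\nu^{9/10}$. By (F2), it also implies $\phi(G)\ge\operatorname{Alt}_k$.

For every $v\in\Omega$, the index of $\phi(G_v)$ in $S_k$ is at most $2\nu<\binom k2$. By (F1), either $\phi(G_v)\ge\operatorname{Alt}_k$, or $\phi(G_v)$ fixes exactly one index $i\in[k]$. Let $U$ be the set of points of the first kind. Let the *row* $B_i$ be the set of points of the second kind with index $i$.

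The group $G$ preserves $U$ and permutes the rows according to $\phi$. The rows have a common size $t\ge1$. On passing to $\ker\phi$, the orbit of each of these $kt$ points shrinks by a factor of at least $k$. If $t\ge\nu^{1/10}$, the right side of (3) is therefore at least $k\nu^{1/20}\ge k\log k$, and we are done. So assume $t<\nu^{1/10}$, and put $z=t+4$.

**Step 2: elements supported on few rows.** For a $z$-subset $T\subseteq[k]$, let $E_T$ consist of the elements of $\phi^{-1}(\operatorname{Alt}T)$ that fix every point outside $\bigcup_{i\in T}B_i$. We show that $\phi(E_T)=\operatorname{Alt}T$.

By (F3), the group $H=G_{(U)}\cap\phi^{-1}(\operatorname{Alt}T)$ maps onto $\operatorname{Alt}T$. The subgroup $E_T$ is the kernel of its action on the rows outside $T$. Thus $H/E_T$ embeds in a direct power of $S_t$, and its composition factors have order at most $t!$. The simple group $\operatorname{Alt}T$ is larger than this, so $\phi(E_T)\ne1$. Being normal, $\phi(E_T)$ equals $\operatorname{Alt}T$.

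**Step 3: splitting off a wreath product.** Put
$$Z=B_1\cup\dots\cup B_z,\qquad \Omega^*=\Omega\setminus Z,\qquad k^*=k-z,\qquad G^*=G_{(Z)}\cap\phi^{-1}(\operatorname{Alt}_k).$$
Then $|G:G^*|\le2\nu^{zt}$. The groups $E_T$ with $T\cap[z]=\emptyset$ generate a subgroup $E\le G^*$. It fixes $U$ pointwise and acts as $\operatorname{Alt}_{k^*}$ on the remaining rows.

Identify these rows with one another using elements of $G^*$. Let $L$ be the restriction to a row of its stabilizer in $G^*$. Let $G_0$ be the restriction of $G^*$ to $U$, and put $W=L\wr\operatorname{Alt}_{k^*}$. Then $G^*$ acts on $\Omega^*$ as a subgroup of $G_0\times W$.

We show that $G$ induces all of $G_0\times W$ on $\Omega^*$. Let $j>z$, and let $g\in G^*$ stabilize $B_j$. Choose $e\in E_{[z-1]\cup\{j\}}$ with $eB_j=B_1$. The element $g$ fixes $B_1$ pointwise, and $e$ fixes $\Omega^*\setminus B_j$ pointwise. Hence $ge^{-1}g^{-1}e$ agrees with $g$ on $B_j$ and fixes $\Omega^*\setminus B_j$ pointwise. These commutators induce the base group $L^{k^*}$. Together with $E$ they induce $1\times W$, and together with $G^*$ they induce $G_0\times W$.

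It follows that $\tau(G)\ge\tau(G_0)+\tau(W)$. The base group gives $\tau(W)\ge k^*\tau(L)$. Also, $W$ induces a direct product of $\lfloor k^*/(2M)\rfloor$ copies of $\operatorname{Alt}_{2M}$, so $\tau(W)\ge k^*/(4M)$ by (N3). Therefore
$$C\tau(G_0)+k^*\max\{n_0,C\tau(L)\}\le C\tau(G). \tag{4}$$

**Step 4: the estimate.** Points in the rows have $G$-orbits of size at least $k$, and $L$-orbits of size at most $t\le k/2$. By (2),
$$\Phi(G_0)+k^*\Phi(L)\le\Phi(G)-k^*\nu^{-1/20}\le\Phi(G)-\nu^{4/5}.$$
Now apply (1), the induction hypothesis for $G_0$ and $L$, and (4):
$$\begin{aligned}\log\rho(G)&\le1+zt\log\nu+zt+\log\rho(G_0)+k^*\log\rho(L)\\&\le\Phi(G)+2\eta n+C\tau(G)+\big(1+zt\log(2\nu)+n_0-\nu^{4/5}\big).\end{aligned}$$
The bracket is negative, because $zt=O(\nu^{1/5})$ and $\nu>b$. ∎

## 6. The lower bounds in Theorem 5

We remove the layers of the circuit one at a time. This needs a junta bound that does not depend on the degree, which we obtain from a standard commutator trick.

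**Lemma 9.** A subgroup $\Delta\le H_1\times\dots\times H_t$ of index $s$ contains $[H_i,H_i]$ for all but at most $2\log s$ indices $i$.

*Proof.* Each of the subgroup chains
$$\Delta\le\Delta H_1\le\Delta H_1H_2\le\cdots\qquad\text{and}\qquad\Delta\le\Delta H_t\le\Delta H_tH_{t-1}\le\cdots$$
has at most $\log s$ proper steps. Suppose the step that adds $H_i$ is proper in neither chain. For $a,b\in H_i$, there are then $u\in\prod_{j<i}H_j$ and $v\in\prod_{j>i}H_j$ with $au,bv\in\Delta$. So $[a,b]=[au,bv]\in\Delta$. ∎

A *projection* replaces each variable by $0$ or by a new variable, and uses every new variable. It maps NOR to NOR, and it increases neither degrees nor junta sizes.

**Lemma 10.** Suppose that, for every tree of height at most $h$ with at least $N$ leaves, the commutator subgroup of its group has an $(m',d)$-null set. Let $\mathcal T$ be such a tree. Then there is a projection to the leaves of a tree $\mathcal T_2$ of height at most $h$, with $|\mathcal T_2|\ge|\mathcal T|/(4N)$, such that:

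- orbit sizes of functions, under the respective tree groups, do not increase;
- for every $s'$, each polynomial over $\mathbb Z_{m'}$ of degree at most $d$ and orbit size at most $s'$ becomes a $(2\log s')$-junta.

*Proof.* By Lemma 6(a), $\operatorname{Aut}\mathcal T$ induces $H\wr\operatorname{Aut}\mathcal T_2$ on a set of leaves, where $[H,H]$ has a null set $A$. First set the variables outside this set of leaves to $0$. Then, in block $i$, replace the variables in the copy of $A$ by $u_i$ and all others by $0$.

Each element of $\operatorname{Aut}\mathcal T_2$ comes from an element of $\operatorname{Aut}\mathcal T$ that permutes the copies of $A$ accordingly. This gives the first property.

After the first restriction, the stabilizer of the polynomial in the base group has index at most $s'$. By Lemma 9, it contains the copy of $[H,H]$ in all but at most $2\log s'$ blocks. If it contains the copy in block $i$, then by (N1) the projected polynomial does not depend on $u_i$. ∎

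Call $4N$ the *cost* of this step. If $n$ is at least the product of the costs of a sequence of steps, then all the steps can be performed and at least one variable survives.

For a gate $g$, let $\Sigma_g$ be the sum of its inputs modulo $m$, viewed as a function of $x$. Its orbit has size at most $s$. For the output gate the orbit has size $1$, so Lemma 10 makes that sum constant. NOR on at least one variable is not constant. Hence **$n$ is less than the product of the costs** of any sequence of steps that treats the output gate modulo all of $m$.

Put $\lambda=\lfloor2\log s\rfloor+1$.

*Proof of (a).* If all gates of depth less than $j$ are $\lambda$-juntas, then the sums at depth $j$ have degree at most $\lambda$. By Lemmas 6(b) and 10, one step of cost $32(2\lambda)^\kappa$ turns them into $\lambda$-juntas. This cost is at most $(8\lambda)^\kappa$, since $\kappa\ge3$. So $n<(8\lambda)^{\kappa D}$, which gives (a). ∎

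*Proof of the lower bound in (b).* Implied constants depend on $m$, $D$ and $h$.

We use a standard fact. If $P$ is a polynomial over $\mathbb Z_{p^e}$, then $[P=c]$ has degree at most $ep^e\deg P$ over $\mathbb Z_{p^e}$. Indeed, the $p^e$-th finite difference of a $p^e$-periodic integer function is divisible by $p$. Its $(ep^e)$-th difference is therefore divisible by $p^e$. By Newton's formula, the function is congruent to an integer combination of the $\binom yj$ with $j<ep^e$. If $P$ is written as a sum of monomials with repetition, then $\binom Pj$ is their $j$-th elementary symmetric polynomial, which has degree at most $j\deg P$.

For $p^e\|m$, write $\Sigma_{g,p}=\Sigma_g\bmod p^e$. Let *task* $(j,p)$ be to turn $\Sigma_{g,p}$ into a junta by Lemma 10, for all gates $g$ of depth $j$. By Lemma 6(c), this costs $O(d)$ if these polynomials have degree at most $d$.

The tasks at depth $1$ cost $O(1)$ each, since the sums are linear. Once all tasks at depths below $j$ are done, the gates there are $r\lambda$-juntas. Each task at depth $j$ then costs $O(\lambda)$.

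Suppose further that $(j,p)$ is the only remaining task at depth $j$. Each gate $g$ of depth $j$ is then a function of $O(\lambda)$ variables and of $\Sigma_{g,p}$, which has degree $O(\lambda)$. By the fact above, its output has degree $O(\lambda)$ over $\mathbb Z_{p^e}$. So the polynomials of task $(j+1,p)$ already have degree $O(\lambda)$. A single step of cost $O(\lambda)$ therefore performs both $(j,p)$ and $(j+1,p)$.

As $r\ge2$, some task at depth $j+1$ remains afterwards. The saving can thus be made for each $j=2,\dots,D-1$. The number of steps of cost $O(\lambda)$ is
$$r(D-1)-(D-2)=(r-1)(D-1)+1.$$
Hence $n=O(\lambda^{(r-1)(D-1)+1})$, as required. ∎

## 7. Matching constructions

We use two identities. For a prime power $p^a$ and Boolean $y$,
$$\sum_{|T|<p^a}(-1)^{|T|}y_T\equiv\big[\,p^a\text{ divides }|y|\,\big]\pmod p. \tag{5}$$
This is clear for $y=0$. Otherwise the left side equals $(-1)^{p^a-1}\binom{|y|-1}{p^a-1}$, and Lucas's theorem applies. Second, for $z\in\mathbb F_p^{\,j}$,
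$$p^j\,[z=0]=\sum_{c\in\mathbb F_p^{\,j}}\big([c\cdot z=0]-[c\cdot z=1]\big). \tag{6}$$

One $\mathrm{MOD}_m$ gate can test a conjunction of congruences modulo distinct primes dividing $m$. Multiplying the identities (6) over these primes gives the following rule.

$(*)$ The indicator of a system of $j$ congruences modulo primes dividing $m$ is a linear combination of at most $2^rm^j$ $\mathrm{MOD}_m$ gates. This holds modulo any prime that is not a modulus of the system.

The expansions commute with permutations of the variables and of the congruences. The circuits below are therefore symmetric.

**Upper bound in Theorem 1(c).** Let $M_1=\prod_{p\mid m}p^{1+\lfloor\log_pd\rfloor}>d^r$, and let $Q$ be the least power of $q$ with $Q\ge n/d^r$. Then $M_1$ and $Q$ are coprime and $M_1Q>n$. By (5),
$$\mathrm{NOR}(x)\equiv\sum_{|T|<Q}(-1)^{|T|}x_T\,\big[M_1\text{ divides }|x|\big]\pmod q.$$
By Lucas's theorem, $M_1$ divides $|x|$ if and only if $\binom{|x|}{p^i}\equiv0\pmod p$ for all $p\mid m$ and $p^i\le d$. Each summand is thus, up to sign, the indicator of $|T|+O(\log2d)$ congruences of degree at most $d$. The number of summands is at most $d^{rQ}(1+d^{-r})^n$. Since $Q\le qn/d^r$, rule $(*)$ gives a circuit of size $(2d)^{O(n/d^r)}$. ∎

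**Tightness in Theorem 5(b).** Take the tree of height $h=D-1$ and type $(d^{r-1},\dots,d^{r-1},d^r)$, so that $n=d^{(r-1)(D-1)+1}$. Let $y_v$ be the OR of the leaves below a node $v$. For an internal node $v$ and a prime $p\mid m$, let $F_{v,p}$ be the polynomial (5) in the values of the children of $v$, with $d<p^a\le pd$.

For a non-root internal node, $y_v=0$ if and only if $F_{v,p}\equiv1\pmod p$ for each of any chosen $r-1$ primes $p\mid m$. At the root, the same holds with all $r$ primes.

We show by induction on $j<h$ that, modulo each prime $p\mid m$, every product of fewer than $md$ values $y_v$ at level $j$ is a linear combination of $2^{O(d)}$ gates of depth $j+1$. Expand the product into terms $\prod_{v\in T}(1-y_v)$. Each term is the indicator of $O(d)$ congruences modulo the primes $p'\ne p$ dividing $m$. These are $x_v\equiv0$ if $j=0$, and $F_{v,p'}\equiv1$ otherwise. By induction they are linear in the inputs or in gates of depth $j$, so $(*)$ applies.

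One further gate tests the $r$ congruences at the root. The circuit has depth $h+1=D$ and $n^{O(d)}$ gates. ∎
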